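\documentclass{amsart}
\usepackage{amssymb,amsthm,amsmath}

\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fs}{\mathfrak s}
\newcommand{\cH}{\mathcal H}
\newcommand{\cG}{\mathcal G}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cT}{\mathcal T}
\newcommand{\sC}{\mathsf C}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\V}{\mathbb V}
\newcommand{\Ad}{{\rm Ad}}
\newcommand{\ad}{{\rm ad}}
\newcommand{\id}{{\rm id}}
\newcommand{\im}{{\rm im}\,}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newtheorem{exam}{Example}

\begin{document}
\title[Metrizability and classification of symmetric CR geometries]{Metrizability and classification of symmetric CR geometries of hypersurface type}
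\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gregorovi\v c and Zalabov\'a showed that an orientable non--flat symmetric CR geometry of hypersurface type has a covering with a metric invariant under the symmetries. We show that neither the covering nor the orientability assumption is needed. More generally, a CR geometry, flat or not, has a Webster metric with an isometric symmetry at every point if and only if its symmetries can be chosen to form a reflexion space. We classify the simply connected geometries with this property in every signature. They are bundles over pseudo--Hermitian symmetric spaces, or coverings of explicit hypersurfaces in complex quadrics and of tubes. We also show that the non--flat ones cannot be extended to larger CR geometries.
\end{abstract}

\section{Introduction}

The symmetric CR manifolds of Kaup and Zaitsev \cite{KZ} come with a Riemannian metric, and their symmetries are isometric CR transformations that reverse the CR distribution at a point. In \cite{GZ}, Gregorovi\v c and Zalabov\'a removed the metric from the definition for non--degenerate CR geometries of hypersurface type, and asked to what extent it can be recovered. For orientable non--flat geometries, they obtain an invariant Webster metric under an additional hypothesis on the components of the isotropy group, which holds on a suitable covering \cite[Theorems 2 and 3]{GZ}. They also give flat non--homogeneous examples with no such metric.

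Classifications are known in special cases. In definite signature, the Sasakian case is that of $\varphi$--symmetric spaces \cite{Ta,JK}. Dileo and Lotta \cite{DL} identified the non--Sasakian case with the $(k,\mu)$--spaces classified by Boeckx \cite{Boe}, and they listed the spherical examples; see also \cite{BFG,LL}. In indefinite signature, the classifications \cite{G,AG} assume that the group is semisimple. In dimension five, the multiply transitive hypersurfaces are known locally \cite{DMT}.

In this paper, we settle the metrizability question in all signatures and all dimensions $2n+1\geq5$. We prove in Theorem \ref{metric} that a metric exists precisely when the symmetries can be chosen to form a reflexion space in the sense of Loos \cite{Lo}. By Theorem \ref{main}, every non--flat symmetric CR geometry is therefore orientable and carries a Webster metric preserved by all symmetries, without passing to a covering. Theorem \ref{class} classifies the simply connected geometries with no assumption on the group. Besides indefinite versions of the known examples, the list contains a series with nilpotent Webster torsion and non--semisimple group.

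Two steps of \cite{GZ} are replaced by new arguments. The first is the vanishing of a trace in the proof of \cite[Theorem 1]{GZ}. The computation given there does not use the complex structure, and Remark \ref{trace} shows that the complex structure is needed. We prove the vanishing in Proposition \ref{unimod}. The second is the passage from homogeneity of the non--flat locus to homogeneity of the whole manifold in \cite[Proposition 2]{GZ}. We derive it from a stronger fact, Theorem \ref{max}: a non--flat symmetric CR geometry is never a proper open subset of a connected CR geometry.

Finally, we determine the flat geometries that have a metric, and show that a flat homogeneous geometry with a smooth system of symmetries need not be among them. We do not classify the flat symmetric geometries without a metric, and we do not list the pseudo--Hermitian symmetric spaces to which the Sasakian case reduces.

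\section{CR geometries and their symmetries}

\subsection{CR geometries}
A \emph{CR geometry} $(M,\cH,J)$ is a connected manifold of dimension $2n+1$, $n\geq2$, with an integrable Levi non--degenerate CR structure of hypersurface type. Its signature is $(p,q)$, where $p\le q$ and $p+q=n$. We do not assume that $M$ is orientable, or equivalently that $TM/\cH$ is trivial. A contact form $\theta$ with kernel $\cH$ determines a Webster metric and a Tanaka--Webster connection. The Chern--Moser tensor $W$ is the trace--free part of the $(1,1)$--curvature of this connection \cite{We}, and $M$ is \emph{flat} if $W=0$.

The standard model $\cQ=PSU(p+1,q+1)/P$ is the projectivized null cone of a Hermitian form $m$ on $\C^{n+2}$, where $P$ stabilizes the null line $\C e_0$. We write $\fs=\mathfrak{su}(p+1,q+1)=\fs_{-2}\oplus\dots\oplus\fs_2$ for the contact grading, with $\fs_{-1}=\C^n$. An orientable CR geometry has a canonical Cartan connection $\varpi$ on a principal $P$--bundle $\cG$ \cite[Section 4.2.4]{CS}. Its curvature $\kappa:\cG\to\wedge^2\fs^*\otimes\fs$ is $P$--equivariant and vanishes on insertion of $\fp$. The component of $\kappa$ in $\wedge^2\fs_{-1}^*\otimes\fs_0$ is $W$.

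\subsection{Reflexion systems}
A \emph{symmetry} at $x$ is a CR transformation of $M$ that fixes $x$ and acts as $-\id$ on $\cH_x$. It acts trivially on $T_xM/\cH_x$. The geometry is \emph{symmetric} if every point has a symmetry. The involutive symmetries of $\cQ$ at $[v]$ are the reflections in planes of signature $(1,1)$ containing $v$. At $[e_0]$, they are $P$--conjugate to $s_0={\rm diag}(-1,1,\dots,1,-1)$; see \cite[Section 3.1]{GZ}.

\begin{defn}
A \emph{reflexion system} is a choice of a symmetry $S_x$ at every point such that $S_x(y)$ is smooth in $(x,y)$ and
$$S_x^2=\id,\qquad S_xS_yS_x=S_{S_x(y)}.$$
\end{defn}

A reflexion system lifts to every covering. We use the following result, which rests on \cite{KT}.

\begin{prop}[{\cite[Proposition 1]{GZ}}]\label{gz}
An orientable symmetric CR geometry on which $W$ vanishes nowhere has exactly one symmetry at each point, and these symmetries form a reflexion system.
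\end{prop}

Fix a reflexion system and a point $o$, and put $s=S_o$. The products $S_xS_y$ generate a path--connected, and hence Lie, subgroup $G$ of the group of CR transformations. Let $L$ be the stabilizer of $o$ in $G$. Let $\fg=\fh\oplus\fm$ be the decomposition into the $(+1)$-- and $(-1)$--eigenspaces of $\Ad(s)$. The following lemma is standard, cf.\ \cite{Lo,GZ}.

\begin{lemma}\label{basic}
The group $G$ is transitive and $L$ commutes with $s$. We have $\fm\cong\cH_o$ and $\fh=[\fm,\fm]$. The subalgebra $\fl$ has codimension one in $\fh$ and acts faithfully on $\fm$.
\end{lemma}
\begin{proof}
Let $c$ be a curve with $c(0)=x$ and $\dot c(0)\in\cH$. Differentiating $S_{c(\tau)}(c(\tau))=c(\tau)$ shows that $S_{c(\tau)}S_x(x)$ has velocity $2\dot c(0)$ at $\tau=0$. Thus the tangent spaces of the orbits contain $\cH$, so all orbits are open and $G$ is transitive. The identity $gS_xg^{-1}=S_{gx}$ for $g\in G$ shows that $L$ commutes with $s$. The eigenvalues of $T_os$ then give $\fm\cong\cH_o$ and $\dim\fh/\fl=1$.

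The normal subgroup with Lie algebra $\fm+[\fm,\fm]$ contains all $gsg^{-1}s=S_{go}S_o$, so it equals $G$. An element of $\fl$ commuting with $\fm$ is therefore central, and it vanishes because $G$ is effective.
\end{proof}

Choose $\theta\in\fh^*$ with kernel $\fl$, and $e\in\fh$ with $\theta(e)=1$. We write $BX=[B,X]$ for $B\in\fh$, $X\in\fm$. The form $\omega(X,Y)=\theta([X,Y])$ is the Levi bracket, so it is non--degenerate and $J$--invariant. Moreover, $L$ commutes with $J$.

We call $(\fm,J,\omega,R)$, where $R(X,Y)Z=[X,Y]Z$, the \emph{data} of the system. The map $B\mapsto(B|_\fm,\theta(B))$ is injective on $\fh=[\fm,\fm]$. Hence the data determine $\fg$ and $\fl$, and therefore the universal covering of $M$ with its reflexion system. The data are unique up to isomorphism and rescaling of $\theta$.

\section{Groups generated by symmetries}

\subsection{Consequences of the Jacobi identity}
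Put
$$\chi(B)=\tfrac1n{\rm tr}(B|_\fm)\quad(B\in\fh),\qquad\rho(X,Y)=\chi([X,Y]).$$
The form $\rho$ is $\fh$--invariant, and it vanishes if and only if $\chi$ does. An element $B\in\fl$ scales $\omega$ by the number by which it acts on $\fh/\fl$. Taking traces shows that this number is $\chi(B)$. Hence
$$\theta([B,B'])=\chi(B)\theta(B')-\chi(B')\theta(B)\qquad(B,B'\in\fh),$$
and consequently
\begin{equation}\label{scale}
\omega(BX,Y)+\omega(X,BY)=\chi(B)\omega(X,Y)-\theta(B)\rho(X,Y).
\end{equation}
If $\chi$ vanishes on $\fl$, then the right--hand side is zero, so $\chi=0$. Thus we can always choose $e$ with $\chi(e)=0$.

Let $\fm_\C=E\oplus F$ be the decomposition into the $(\pm i)$--eigenspaces of $J$. The form $\omega$ vanishes on $E$ and on $F$, and puts them in duality. From now on, $X,Y,Z\in E$ and $U,V\in F$. Let $C$ be the $J$--antilinear part of $e|_\fm$. It does not depend on the choice of $e$, and it consists of two conjugate maps $a:E\to F$ and $b:F\to E$. We write $eX=AX+aX$ with $AX\in E$, and define
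$$\alpha(X,Y)=\omega(Y,aX),\qquad\beta(U,V)=\omega(bU,V).$$
For $B\in\fl$ we have $[B,e]\in\chi(B)e+\fl$, so $[B,C]=\chi(B)C$. Together with \eqref{scale}, this shows that $\alpha$ and $\beta$ are $\fl$--invariant. Finally, let $T(X,U)Y$ be the $E$--component of $[X,U]Y$. The $F$--component is $\omega(X,U)aY$.

\begin{lemma}\label{jacobi}
The form $\rho$ vanishes on $E$ and on $F$, the forms $\alpha,\beta$ are symmetric, and $C^2=\lambda\,\id$ for some $\lambda\in\R$. The expression $T(X,U)Y$ is symmetric in $X,Y$, and
\begin{align}
[X,Y]U&=\omega(X,U)aY-\omega(Y,U)aX,\label{EEF}\\
[X,Y]Z&=\alpha(X,Z)Y-\alpha(Y,Z)X.\label{EEE}
\end{align}
With $\gamma(Y,Z)=\alpha(AY,Z)+\alpha(Y,AZ)$, we have
\begin{equation}\label{koszul}
2\alpha(T(X,U)Y,Z)=\omega(X,U)\gamma(Y,Z)+\omega(Y,U)\gamma(X,Z)-\omega(Z,U)\gamma(X,Y).
\end{equation}
\end{lemma}
\begin{proof}
We have $[X,Y]\in\fl_\C$ and $[X,U]\in\omega(X,U)e+\fl_\C$. The two components of the Jacobi identity for $X,Y,U$ are \eqref{EEF} and the symmetry of $T$. Formula \eqref{scale} for $B=[X,Y]$ and for $B=e$ gives
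$$[X,Y]Z=\rho(X,Y)Z+\alpha(X,Z)Y-\alpha(Y,Z)X,\qquad\rho(X,Y)=\alpha(X,Y)-\alpha(Y,X).$$
Since $[X,Y]$ preserves $\alpha$, we get
$$0=\alpha([X,Y]X,Z)+\alpha(X,[X,Y]Z)=3\rho(X,Y)\alpha(X,Z).$$
If $\rho(X,Y)\ne0$, then $\alpha(X,\cdot)=\alpha(Y,\cdot)=0$, which forces $\rho(X,Y)=0$. So $\rho$ vanishes on $E$, $\alpha$ is symmetric and \eqref{EEE} holds. The claims on $F$ follow by conjugation.

Now $\chi([X,Y])=0$, so $[X,Y]$ commutes with $b$. We have $\alpha(X,bU)=\omega(baX,U)=\omega(X,abU)$. By \eqref{EEF} and \eqref{EEE}, the equation $[X,Y]bU=b[X,Y]U$ thus says that $(baX)\cdot Y=(baY)\cdot X$ in the symmetric algebra of $E$. Taking $X,Y$ independent gives $baX\in\C X$. Hence $ba$ is a scalar $\lambda$, and so is its transpose $ab$. These two maps are conjugate, so $\lambda$ is real.

Finally, $\Gamma(X,Y,Z)=\alpha(T(X,U)Y,Z)$ is symmetric in $X,Y$ and satisfies $\Gamma(X,Y,Z)+\Gamma(X,Z,Y)=\omega(X,U)\gamma(Y,Z)$. Solving for $\Gamma$ as in the Koszul formula gives \eqref{koszul}.
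\end{proof}

\begin{lemma}\label{nilp}
Suppose that $C\neq0$ and $\lambda=0$, and put $K=\ker a$. Then $T(X,U)Y\in K$.
\end{lemma}
\begin{proof}
The space $K$ is the radical of $\alpha$, and it contains $\im b\ne0$. Take $0\ne Z\in K$, so that the left--hand side of \eqref{koszul} vanishes. Choosing $U\ne0$ with $\omega(Z,U)=0$ gives $\gamma(\cdot,Z)=0$. Choosing $U$ with $\omega(Z,U)=1$ then gives $\gamma=0$. The claim follows from \eqref{koszul}.
\end{proof}

In the situation of Lemma \ref{nilp}, the space $\im a$ is the annihilator of $K$ and lies in $\bar K=\ker b$. For $k\in K$, formulas \eqref{EEF} and \eqref{EEE} read
\begin{equation}\label{Xk}
[X,k]Y=\alpha(X,Y)k,\qquad[X,k]U=-\omega(k,U)aX.
\end{equation}

\subsection{Vanishing of the trace}

\begin{prop}\label{unimod}
For every reflexion system, $\chi=0$. Thus $\fh$ preserves $\omega$, and $\theta([\fh,\fh])=0$.
\end{prop}
\begin{proof}
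Suppose that $\chi\neq0$, and let $\fr$ be the radical of $\fg$. Elements of $[\fg,\fr]$ are $\ad$--nilpotent, so $\fm\cap\fr\subset\ker\rho$. We distinguish three cases.

(1) Let $\lambda\ne0$. Then $\fl$ preserves the non--degenerate forms $\alpha$ and $\beta$. So $\chi$ vanishes on $\fl$, which is a contradiction.

(2) Let $\lambda=0$ and $C\ne0$. By \eqref{Xk}, invariance of $\rho$ gives
$$\alpha(X,Y)\rho(k,U)=\omega(k,U)\rho(Y,aX).$$
So $\rho=\nu\omega$ on $K\times F$ for a constant $\nu$. An element $B\in\fl$ with $\chi(B)=1$ preserves $K$ and $\rho$ but scales $\omega$. Hence $\nu=0$ and $K+\bar K\subset\ker\rho$.

By Lemma \ref{nilp} and \eqref{EEF}, both $[E,F]E$ and $[E,E]F$ lie in $K+\bar K$. Invariance of $\rho$ then gives $[E,E]E\subset\ker\rho$. After conjugation, we obtain $[\fh,\fm]\subset\ker\rho$. Since $\fg/\fr$ is perfect, $\fm=(\fm\cap\fr)+[\fh,\fm]$. Thus $\rho=0$, a contradiction.

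(3) Let $C=0$. By \eqref{EEF}, \eqref{EEE} and faithfulness, $[E,E]=[F,F]=0$. So $\fg_\C=F\oplus\fh_\C\oplus E$ is a grading with degrees $-1,0,1$. A reductive group of automorphisms preserves some Levi subalgebra \cite{Mo}, so there is a graded Levi subalgebra. The character $\chi$ is non--zero on its part of degree zero. This part is spanned by coroots and by root vectors of degree zero. The character vanishes on these root vectors and on their brackets. Hence there is an $\mathfrak{sl}_2$--triple $(x,H,y)$ with $x\in E$, $y\in F$ and $c:=\chi(H)\ne0$.

We have $[x,E]=0$ and $(\ad y)^3=0$. So the eigenvalues of $H$ on $E$ lie in $\{0,1,2\}$, and $2$ occurs. Likewise, the least eigenvalue of $H$ on $F$ is $-2$. Since $\chi(e)=0$, we have $\theta(\exp(\tau\,\ad\,e)H)=\theta(H)-\tau c$. Thus some $H'=\exp(\tau\,\ad\,e)H$ lies in $\fl_\C$. As $e$ preserves $E$ and $F$, the element $H'$ has the same eigenvalues on them as $H$. By \eqref{scale}, its eigenvalues on $F$ are $c$ minus its eigenvalues on $E$. Therefore $-2=c-2$, a contradiction.
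\end{proof}

\begin{rem}\label{trace}
The proposition fails without $J$. Take $\fg=\mathfrak{sl}(2,\R)\ltimes S^3\R^2$, with standard triple $x,H,y$ and weight vectors $v_{\pm1},v_{\pm3}$. Put
$$\fm=\langle x,y,v_3,v_{-1}\rangle,\qquad\fh=\langle H,v_1,v_{-3}\rangle,\qquad\fl=\langle H,v_{-3}\rangle.$$
This is a symmetric decomposition with $\fh=[\fm,\fm]$ and non--degenerate $\omega$. However, $H=[x,y]$ has trace $2$ on $\fm$.
\end{rem}

\subsection{Torsion and curvature}
By Proposition \ref{unimod}, $\theta$ defines an invariant contact form on the universal covering of $M$. Consider the invariant connection whose Nomizu map \cite[Chapter X]{KN} vanishes on $\fm$ and sends $B\in\fh$ to the $J$--linear part of $B|_\fm$. It preserves $\cH$, $J$, $\omega$ and the Reeb field. Its torsion is $-\omega\otimes e$ on $\fm\times\fm$ and $-C$ on $e\times\fm$. So it is the Tanaka--Webster connection, and its curvature on $E\times F$ is $-T$. In particular, the structure is Sasakian exactly when $C=0$.

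\begin{prop}\label{curv}
If $C\neq0$, then there is a unique $t\in\R$ such that
\begin{equation}\label{T}
T(X,U)Y=it\big(\lambda\omega(X,U)Y+\lambda\omega(Y,U)X-\alpha(X,Y)bU\big).
\end{equation}
The data are determined by $(\fm,J,\omega,C,t)$, and $M$ is flat if and only if $t=0$. Rescaling $\theta$ by $c\ne0$ changes $(\omega,C,\lambda,t)$ to $(c\omega,C/c,\lambda/c^2,ct)$.
\end{prop}
\begin{proof}
The tensor $\cT(X,U,Y,V)=\omega(T(X,U)Y,V)$ is $\fl$--invariant. Since $\fh$ preserves $\omega$, it satisfies
\begin{equation}\label{real}
\overline{\cT(X,U,Y,V)}=-\cT(\bar U,\bar X,\bar V,\bar Y).
\end{equation}
Thus it is symmetric in $U,V$ as well as in $X,Y$.

Let $\lambda\ne0$. By \eqref{EEE}, $\fl_\C$ acts on $E$ as the full algebra $\mathfrak{so}(E,\alpha)$. As $[e,\fl]\subset\fl$, the symmetric form $\gamma$ is invariant under this algebra. So
\begin{equation}\label{gamma}
\gamma=2i\lambda t\,\alpha
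\end{equation}
for some $t\in\C$, and \eqref{koszul} becomes \eqref{T}.

Let $\lambda=0$. By Lemma \ref{nilp}, $\cT$ vanishes if $U$ or $V$ lies in $\im a$. By \eqref{Xk}, invariance under $[Z,k]$ therefore reads
$$\alpha(Z,X)\cT(k,U,Y,V)+\alpha(Z,Y)\cT(k,U,X,V)=0.$$
Hence $\cT(k,\cdot,\cdot,\cdot)=0$. By \eqref{real}, $\cT$ descends to $E/K$ and $F/\bar K$. The space $[E,E]$ acts on $E/K$ as $\mathfrak{so}(E/K,\alpha)$, and it acts trivially on $F/\bar K$. So $\cT(\cdot,U,\cdot,V)$ is a multiple of $\alpha$. By \eqref{real}, $\cT(X,\cdot,Y,\cdot)$ is a multiple of $\beta$. This gives \eqref{T} with $t\in\C$.

The quadric $\omega(X,U)=0$ is irreducible because $n\geq2$, so it contains a point with $\alpha(X,X)\beta(U,U)\ne0$. At this point, all pure trace terms vanish and $\cT(X,U,X,U)=-it\,\alpha(X,X)\beta(U,U)$. Hence $t$ is unique, it is real by \eqref{real}, and $W=0$ exactly when $t=0$. Formulas \eqref{EEF}, \eqref{EEE}, \eqref{T} and their conjugates determine $R$. The scaling rule follows from the definitions.
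\end{proof}

\section{Classification}

\subsection{Hypersurfaces in quadrics and tubes}
The first example extends the hypersurfaces of Morimoto and Nagano \cite{MN}, which correspond to definite $m$.

\begin{exam}\label{quadric}
Let $m$ be a non--degenerate Hermitian form on $\V=\C^{n+2}$, linear in the first argument. Let $f$ be a symmetric complex bilinear form of rank at least two. Define an antilinear map $\sC$ by $f(u,v)=m(u,\sC v)$, and assume $\sC^2=\lambda\,\id$ with $\lambda\in\R$. For real $t$ with $d:=1-\lambda t^2\ne0$, let $N(m,f,t)$ be a component of
$$\{x\in\V: f(x,x)=1,\ m(x,x)=t\}.$$
At a point $x$, the vectors $x,\sC x$ have Gram matrix $\left(\begin{smallmatrix}t&1\\1&\lambda t\end{smallmatrix}\right)$. So they span a non--degenerate $\sC$--invariant plane. Its orthogonal complement $\V_x$ is $\cH_x$, with Levi form $m|_{\V_x}$. The reflections $S_x$ in these planes preserve $m$ and $f$, and they form a reflexion system.

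The space $\fm$ consists of the maps $B_v$, $v\in\V_x$, given by $B_vx=v$, $B_v\sC x=\sC v$ and
\begin{equation}\label{Bv}
d\,B_vu=\big(\lambda t\,m(u,v)-f(u,v)\big)x+\big(tf(u,v)-m(u,v)\big)\sC x\qquad(u\in\V_x).
\end{equation}
Indeed, these maps are skew--Hermitian, commute with $\sC$ and anticommute with $S_x$. With $\omega(v,w)=\frac2d{\rm Im}\,m(v,w)$, we get $[B_v,B_w]x=i\omega(v,w)(\sC x-\lambda tx)$. Therefore
$$R(v,w)u=i\omega(v,w)(\lambda tu-\sC u)+B_vB_wu-B_wB_vu.$$
This shows that $C=-i\sC|_{\V_x}\neq0$ and that $\alpha=f/d$ under $E\cong\V_x$. The part of $R(v,w)u$ that is linear in $u,v$ and antilinear in $w$ equals
$$\tfrac td\big(\lambda m(v,w)u+\lambda m(u,w)v-f(u,v)\sC w\big).$$
This is \eqref{T}, so the invariants are the given $\lambda$ and $t$.

Every tuple $(\fm,J,\omega,C,t)$ with $\lambda t^2\ne1$ arises in this way. Define $m$ and $\sC$ on $\fm$ by $2\,{\rm Im}\,m=d\cdot\omega$ and $\sC=JC$, and add an orthogonal plane with basis $x,\sC x$ and the above Gram matrix.
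\hspace{\fill}$\Diamond$
\end{exam}

\begin{exam}\label{tube}
Let $\langle\ ,\ \rangle$ be a non--degenerate symmetric form on $\R^{n+1}$, and consider a component of the tube $\{z\in\C^{n+1}:\langle{\rm Im}\,z,{\rm Im}\,z\rangle=1\}$. Let $S_x$ be the affine involution that fixes $x$ and acts as $\id$ on $\eta={\rm Im}\,x$ and as $-\id$ on $\eta^\perp\otimes\C$. These maps form a reflexion system.

At $x=i\eta$, the element of $\fm$ corresponding to $v=v_1+iv_2\in\eta^\perp\otimes\C$ is the affine map
$$z\mapsto v_1+\langle\eta,z\rangle v_2-\langle v_2,z\rangle\eta.$$
Take for $e$ the translation by $\eta$. Then $\omega(v,Jv)=\langle v_1,v_1\rangle+\langle v_2,v_2\rangle$, which can have any signature, and $ev=\frac i2(v-\bar v)$. Hence $\lambda=\frac14$, and $t=2$ by \eqref{gamma}. In particular, $\lambda t^2=1$.
\hspace{\fill}$\Diamond$
\end{exam}

\subsection{The list}
If $C\neq0$, we rescale $\theta$ so that $\omega(\cdot,J\cdot)$ has signature $(2p,2q)$ and $\lambda\in\{1,-1,0\}$. If $\lambda=0$, we also arrange that $t\in\{0,1,-1\}$, and we denote by $r$ the rank of $\alpha$.

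\begin{thm}\label{class}
The simply connected CR geometries of signature $(p,q)$ with a reflexion system are the following.
\begin{enumerate}
\item Those with $C=0$ correspond bijectively to the simply connected pseudo--Hermitian symmetric spaces of complex signature $(p,q)$ whose K\"ahler form has a discrete group of periods, up to a constant factor in the metric. The geometry is flat if and only if the Bochner tensor of the symmetric space vanishes.
\item Those with $C\ne0$ are classified by the parameters
\begin{itemize}
\item $\lambda=1$ and $t\in\R$,
\item $\lambda=-1$ and $t\in\R$, only if $p=q$,
\item $\lambda=0$, $1\le r\le p$ and $t\in\{0,1,-1\}$.
\end{itemize}
The only identification is $t\sim-t$ for $p=q$. The geometry is the universal covering of a tube from Example \ref{tube} if $\lambda t^2=1$, and of some $N(m,f,t)$ otherwise. It is flat if and only if $t=0$.
\end{enumerate}
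\end{thm}
\begin{proof}
(1) The construction is the one known for $\varphi$--symmetric spaces \cite{Ta,JK}. Let $\tilde G$ be the universal covering of $G$, and let $L^0\subset H^0$ be its connected subgroups with Lie algebras $\fl\subset\fh$. Both are closed. The algebra $\fh$ preserves $J$ and $\omega$, so $N=\tilde G/H^0$ is a simply connected pseudo--Hermitian symmetric space. Since $\fl$ is an ideal of $\fh$, the map $M=\tilde G/L^0\to N$ is a principal bundle with one--dimensional structure group. It has the connection $\theta$ with curvature $-\omega$. So the periods of $\omega$ are discrete.

Conversely, let $N$ have a discrete period group $\Lambda$. There is a principal $\R/\Lambda$--bundle over $N$ with a connection of curvature $-\omega$, unique up to isomorphism. The horizontal distribution with the lifted $J$ is a CR structure. Each geodesic symmetry of $N$ has a unique connection--preserving lift that fixes the fibre over its centre pointwise. These lifts form a reflexion system, and we pass to the universal covering. The two constructions are mutually inverse because both objects are determined by the data. Finally, $-T$ is the curvature of $N$, and its trace--free part is the Bochner tensor.

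(2) By Proposition \ref{curv}, we have to classify the antilinear maps $C\ne0$ of a Hermitian space for which $\alpha$ is symmetric and $C^2=\lambda\,\id$.
\begin{itemize}
\item For $\lambda=1$, the map $C$ is the conjugation in a real form of signature $(p,q)$.
\item For $\lambda=-1$, it is an anti--isometric quaternionic structure, so $p=q$. It corresponds to a non--degenerate quaternionic skew--Hermitian form, which is unique up to isomorphism.
\item For $\lambda=0$, the image of $C$ is isotropic of dimension $r\le p$, and $C$ is given by a non--degenerate complex symmetric form on $\fm/\ker C$. By Witt's theorem, $r$ is the only invariant.
\end{itemize}
The rescalings that preserve our normalization are the trivial one and, for $p=q$, the factor $-1$; if $\lambda=t=0$, further rescalings are allowed but do not change the parameters. The factor $-1$ changes the sign of $t$. Example \ref{quadric} realizes all cases with $\lambda t^2\ne1$. If $\lambda t^2=1$, we rescale to $t=2$. The data are then determined by the signature, and Example \ref{tube} realizes them.
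\end{proof}

Explicitly, the non--flat geometries with $\lambda=0$ cover the submanifolds
$$\sum_{j=0}^rz_j^2=1,\qquad2\,{\rm Re}\sum_{j=0}^rz_j\bar\zeta_j+\sum_{k=1}^{p-r}|w_k|^2-\sum_{k=p-r+1}^{n-2r}|w_k|^2=\pm1$$
of $\C^{n+2}$. For $p=0$ only $\lambda=1$ occurs, and we recover the one--parameter family of \cite{Boe,DL}.

\section{Metrizability}

It remains to control the components of $L$. This is what removes the covering.

\begin{thm}\label{metric}
Every reflexion system preserves a contact form on $M$, which is unique up to a constant factor. Moreover, the following are equivalent for any CR geometry:
\begin{enumerate}
\item there is a reflexion system,
\item there is a Webster metric such that every point has an isometric symmetry,
\item there is a pseudo--Riemannian metric, non--degenerate on $\cH$, such that every point has an isometric symmetry.
\end{enumerate}
\end{thm}
\begin{proof}
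Let $l\in L$. Then $\Ad(l)$ preserves $\fh$, $\fm$ and $J$, and it multiplies $\theta$ by some $c\ne0$. We show that $c=1$.

Suppose that $C=0$, and extend $\theta$ by zero on $\fm$. Let $\mathbb T\cong\C^*$ be the torus of automorphisms of $\fg_\C$ given by the grading $F\oplus\fh_\C\oplus E$, with generator $\delta$. The torus $\mathbb T$ and the unipotent groups $\exp(\ad E)$, $\exp(\ad F)$ generate a connected linear algebraic group with Lie algebra $\C\delta+\ad\,\fg_\C$ \cite[Sections 2 and 7]{Bo}. This group contains $\Ad(G)$ because $G$ is connected. The element $\Ad(l)$ centralizes $\mathbb T$. The centralizer of a torus in a connected linear algebraic group is connected \cite[Corollary 11.12]{Bo}. In our case its Lie algebra is $\C\delta+\ad\,\fh_\C$, which annihilates $\theta$ by Proposition \ref{unimod}. So $c=1$.

Suppose that $C\ne0$ and $t\ne0$. The map $\Ad(l)$ is an isomorphism between the data for $\theta$ and the data for $c\theta$. Proposition \ref{curv} gives $ct=t$, so $c=1$.

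Suppose that $C\ne0$ and $t=0$. Identify $\fg$ with the Lie algebra of $N(m,f,0)$ from Example \ref{quadric}, so that $\theta(B)=-i\,m(Bx,x)$. The automorphism $\Ad(l)$ is inner, so it is the conjugation by a linear map $g$ preserving $m$ and $f$. It commutes with $J$, so it permutes the operators $B_v+iB_{iv}$, $v\in\V_x$. By \eqref{Bv}, such an operator acts by
$$x\mapsto0,\qquad\sC x\mapsto2\sC v,\qquad u\mapsto-2m(u,v)\sC x\quad(u\in\V_x).$$
The common kernel of these operators is $\C x$, since $\sC|_{\V_x}\ne0$. Thus $g$ preserves $\C x$, and $gx=\pm x$ because $f(x,x)=1$. So $c=1$ again.

Hence $\theta$ extends to a $G$--invariant contact form on $M=G/L$. It is unique up to a constant by transitivity. Each $S_x$ normalizes $G$ and acts trivially on $T_xM/\cH_x$, so it preserves this form and its Webster metric. This proves the first claim and (1)$\Rightarrow$(2). The implication (2)$\Rightarrow$(3) is trivial.

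Assume (3). An isometric symmetry at $x$ has differential $-\id\oplus\id$ on $\cH_x\oplus\cH_x^\perp$. An isometry is determined by its $1$--jet at a point, and depends smoothly on it. So the isometric symmetries are unique and depend smoothly on $x$. Uniqueness gives both identities of a reflexion system.
\end{proof}

\section{Non--flat symmetric CR geometries}

\subsection{Inextendibility}
The next proof controls curves in the Cartan bundle through their developments, a technique used for maximality problems by Frances \cite{F}.

\begin{thm}\label{max}
Let $\mathcal U$ be a connected open subset of a CR geometry $M$. If $\mathcal U$ is non--flat and has a reflexion system of its own, then $\mathcal U=M$.
\end{thm}
\begin{proof}
Suppose that $\mathcal U\ne M$. By Theorem \ref{metric}, $\mathcal U$ lifts to the orientation covering of $M$, so we may assume that $M$ is orientable. By homogeneity, $W$ vanishes nowhere on $\mathcal U$.

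Let $p=0$, and let $\theta_0$ be a positive contact form on $M$. The form $|W|_{\theta_0}\theta_0$ does not depend on $\theta_0$. It defines a homogeneous, and hence complete, sub--Riemannian metric on $\mathcal U$. But $|W|_{\theta_0}$ is locally bounded on $M$, so a horizontal curve reaches the boundary of $\mathcal U$ in finite length. This is a contradiction. From now on, $p\geq1$.

\emph{Step 1: a curve that leaves $\mathcal U$.}
Null vectors span $\fs_{-1}$. So the fields $\varpi^{-1}(X)$ with $X\in\fs_{-1}$ null, together with the vertical fields, are bracket generating. By Chow's theorem, an integral curve $v:[0,1]\to\cG$ of one of the former starts over a point $o\in\mathcal U$ and ends outside $\cG|_{\mathcal U}$.

Choose $u_0$ over $o$ with $su_0=u_0s_0$, and define $\iota:\fg\to\fs$ by $\iota(B)=\varpi(\frac d{d\tau}|_0\exp(\tau B)u_0)$. Then $\iota(\fm)\subset\fs_{-1}\oplus\fs_1$, and we identify $\fm$ with $\fs_{-1}=\C^n$ through $\iota$. The vector $\kappa_0=\kappa(u_0)$ is fixed by $s_0$.

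Translate $v$ by an element of $P$ so that $v(0)=u_0$. Then $\varpi(\dot v)$ is a constant $Y\notin\fp$. It preserves a totally null plane $\Pi=\langle e_0,X\rangle$, where $X\in\C^n$ is null. In the basis $e_0,X$ we have
$$\iota(\zeta X)|_\Pi=\begin{pmatrix}0&\pi(\zeta)\\\zeta&0\end{pmatrix}\qquad(\zeta\in\C)$$
for a real linear map $\pi:\C\to\C$. On $\mathbb P(\Pi)\subset\cQ$ we use the coordinate $w\mapsto[we_0+X]$, so that $[e_0]=\infty$.

Consider the following differential equation for a curve $\phi$ in the stabilizer of $\Pi$ in $P$:
$$\phi^{-1}\dot\phi=\iota(\zeta X)-\Ad(\phi^{-1})Y,\qquad\phi(0)=\id.$$
Here $\zeta\in\C$ is determined by the condition that the right--hand side lies in $\fp$. Put $h(\tau)=\exp(\tau Y)\phi(\tau)$, so that $h^{-1}\dot h=\iota(\zeta X)$. Let $g(\tau)\in G$ solve $g^{-1}\dot g=\zeta X$ with $g(0)=\id$. Then $v=gu_0\phi^{-1}$, because both curves start at $u_0$ and have $\varpi$--velocity $Y$.

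While $\zeta$ is bounded, the curves $g$, $h$ and $\phi$ can be continued, and $v$ stays over $\mathcal U$. So $\zeta$ becomes unbounded as $\tau$ approaches some $\tau_*\le1$. The element $\phi(\tau)$ acts on $\mathbb P(\Pi)$ as $w\mapsto\mu w+\nu$, and $\zeta/\mu$ is constant. Hence there are $\tau_j\to\tau_*$ such that $\phi_j=\phi(\tau_j)$ has $|\mu_j|\to\infty$.

\emph{Step 2: short rays.}
For $\xi\in\C^*$, consider the ray $c_\xi(\sigma)=\exp(\sigma\iota(\xi X))\infty$, $\sigma\geq0$. We claim that there are $\xi_j$ such that the spherical length of $\phi_jc_{\xi_j}$ tends to zero.

Suppose first that $\xi\pi(\xi)=k^2$ with ${\rm Re}\,k>0$ for some $\xi$. Then $c_{\pm\xi}(\sigma)=\pm\frac k\xi\coth(k\sigma)$. The real part of $\coth(k\sigma)$ has a positive lower bound for $\sigma>0$. So, as subsets of $\C$, the two rays have a distance $2\epsilon>0$. One of them has distance at least $\epsilon$ from $w_j=-\nu_j/\mu_j$. The spherical length of its image is at most
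$$\frac1{|\mu_j|}\int\frac{|dw|}{|w-w_j|^2}.$$
The integral is bounded independently of $j$, because the ray is asymptotic to a straight half--line at one end and has finite length at the other. This proves the claim in this case.

Otherwise $\xi\pi(\xi)\le0$ for all $\xi$, which means that $\pi(\xi)=-\ell\bar\xi$ with $\ell\geq0$. If $\ell>0$, then $h|_\Pi$ stays in a compact group, which contradicts $|\mu_j|\to\infty$. So $\pi=0$. Then $h$ fixes $w=0$ and sends $\infty$ to $1/\int_0^\tau\zeta$. The sequence $h(\tau_j)|_\Pi$ tends to infinity, so $h(\tau_j)\infty\to0$, that is, $\exp(\tau_*Y)\infty=0$. Therefore $\nu_j=\exp(-\tau_jY)0\to\infty$. The rays $c_\xi$ are now all the half--lines from $\infty$ to $0$. One of them is mapped by $\phi_j$ onto $(1,\infty]\cdot\nu_j$, which has length at most $1/|\nu_j|$. The claim follows.

\emph{Step 3: the contradiction.}
Fix a large $j$ and put $X'=\xi_jX$. A maximal compact subgroup of $PSU(p+1,q+1)$ is transitive on $\cQ$. So $\phi_jc_{\xi_j}$ lifts to a short curve starting at the identity, which has the form
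$$\hat c(\sigma)=\phi_j\exp(\sigma\iota(X'))\psi(\sigma),\qquad\psi(\sigma)\in P.$$
The curve $u(\sigma)=g(\tau_j)\exp(\sigma X')u_0\psi(\sigma)$ starts at $v(\tau_j)$ and has $\varpi(\dot u)=\hat c^{-1}\dot{\hat c}$. It is therefore short in the Riemannian metric on $\cG$ given by $\varpi$. Since $v([0,1])$ is compact, $u$ converges in $\cG$ as $\sigma\to\infty$. Consequently
$$\exp(\sigma\iota(X'))\cdot\kappa_0=\phi_j^{-1}\hat c(\sigma)\cdot\kappa(u(\sigma))$$
converges as $\sigma\to\infty$. Applying $s_0$ shows that it also converges as $\sigma\to-\infty$. A bounded orbit of a linear flow is almost periodic, so this orbit is constant.

Thus the kernel of the two--form $\kappa_0$ is invariant under $\ad\,\iota(X')$. It contains $\fp$, so it contains $[\fs_0,X']$, which includes a real hyperplane of $\fs_{-1}$. A two--form whose kernel contains a hyperplane is zero. So $W(o)=0$, a contradiction.
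\end{proof}

\subsection{Metrics without coverings}

\begin{thm}\label{main}
Let $(M,\cH,J)$ be a symmetric CR geometry that is non--flat at one point. Then:
\begin{enumerate}
\item Every point has exactly one symmetry, and the group generated by the symmetries is transitive.
\item The manifold $M$ is orientable, and it carries a contact form and a Webster metric preserved by all symmetries.
\item The universal covering of $M$ is CR equivalent to exactly one of the non--flat geometries of Theorem \ref{class}.
\end{enumerate}
\end{thm}
\begin{proof}
Let $\hat M$ be a component of the bundle of orientations of $TM/\cH$. Symmetries lift to symmetries of $\hat M$. A component $\mathcal U$ of $\{W\ne0\}\subset\hat M$ is preserved by the symmetries at its points. So it has a reflexion system by Proposition \ref{gz}, and $\mathcal U=\hat M$ by Theorem \ref{max}. Hence the symmetries of $\hat M$, and of $M$, are unique and form a reflexion system. Now apply Lemma \ref{basic} and Theorems \ref{metric} and \ref{class}. By uniqueness of the symmetries, every CR equivalence preserves the reflexion system.
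\end{proof}

In particular, the hypothesis $\Ad(L^0)|_{\fh/\fl}=\Ad(L)|_{\fh/\fl}$ made throughout \cite[Section 5]{GZ} always holds.

\section{Locally flat symmetric CR geometries}

In definite signature, a theorem of Schoen handles the flat case too.

\begin{cor}
Every symmetric CR geometry with $p=0$ is symmetric in the sense of \cite{KZ} for some Webster metric.
\end{cor}
\begin{proof}
By \cite{Sch}, the CR automorphism group of a strictly pseudoconvex CR manifold acts properly, unless the manifold is the standard sphere or the Heisenberg group. These two have symmetric Webster metrics \cite{KZ,DL}. A proper action preserves a Riemannian metric, and hence a positive contact form.
\end{proof}

The next statement extends the classification of \cite{DL} to all signatures.

\begin{prop}\label{flat}
Let $M$ be a simply connected flat CR geometry with a reflexion system. Then its developing map is a covering of a component of one of the sets
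$$\{[v]\in\cQ:m(Av,v)\ne0\},\qquad\{[v]\in\cQ:f(v,v)\ne0\}.$$
Here $A$ is self--adjoint and non--scalar with $A^2\in\R\,\id$, and $f$ is as in Example \ref{quadric}. All these components have reflexion systems.
\end{prop}
\begin{proof}
The map $x\mapsto[x]$ makes $N(m,f,0)$ a covering of a component of the second set, and the reflections descend. By Theorem \ref{class}, this settles the case $C\ne0$.

If $C=0$, then the Reeb field is an infinitesimal CR transformation. It develops to some $iA\in\fs$. Its transversality to $\cH$ means that $m(Av,v)\ne0$ on the image of the developing map. The symmetry at a point over $[v]$ develops to the reflection in a plane containing $v$, and this reflection commutes with $A$. So the plane is $\langle v,Av\rangle$ and $v\wedge Av\wedge A^2v=0$. This polynomial identity holds on a real hypersurface, hence on all of $\C^{n+2}$. Thus the minimal polynomial of $A$ is quadratic, and it is real since $A$ is self--adjoint. Adding a real scalar to $A$ gives $A^2\in\R\,\id$.

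Conversely, for such $A$, the reflections in the planes $\langle v,Av\rangle$ form a reflexion system on each component of the first set. The developing map intertwines the two systems. By Lemma \ref{basic}, it is an equivariant local diffeomorphism of homogeneous spaces, hence a covering.
\end{proof}

The examples without a metric in \cite[Example 1]{GZ} are not homogeneous and have no smooth system of symmetries. Our last example shows that the reflexion identities in Theorem \ref{metric} cannot be replaced by homogeneity and smoothness. The underlying geometry is the orbit from \cite[Example 4]{GZ}.

\begin{exam}
Let $\Omega$ be a real symplectic form on $\R^4$ and put $m(x,y)=i\Omega(x,\bar y)$ on $\C^4$. The geometry $M=\cQ\setminus\R P^3$ is homogeneous under $Sp(4,\R)$.

Let $[x]\in M$, and let $\Pi\ne\langle x,\bar x\rangle$ be a complex $\Omega$--Lagrangian plane containing $x$. Then $\Pi$ has signature $(1,1)$ and $\Pi^\perp=\bar\Pi$. The reflection in $\Pi$ is $i$ times a real map. So it preserves $\R P^3$ and is a symmetry of $M$ at $[x]$. These planes form a bundle over $M$ with contractible fibre $\C$. Hence $M$ has a smooth system of involutive symmetries.

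Suppose that $M$ has a reflexion system. By Proposition \ref{flat}, one of the functions $f(x,x)$, $m(Ax,x)$ vanishes on $\R^4$ and nowhere on $M$. In the first case $f=0$, which is absurd. In the second case $m(Ax,y)=i\Omega'(x,\bar y)$ for a real skew form $\Omega'$. For $0\neq\xi\in\R^4$, there is $\eta\notin\R\xi$ with $\Omega(\xi,\eta)=\Omega'(\xi,\eta)=0$. Then $x=\xi+i\eta$ defines a point of $M$ with $m(Ax,x)=0$, a contradiction. By Theorem \ref{metric}, $M$ has no compatible metric with an isometric symmetry at every point.
\hspace{\fill}$\Diamond$
\end{exam}

\end{document}
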